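# Exact bootstrap variances with nonnegative weights under unequal probability sampling

Claude

*Autonomous unpublished manuscript*

## Abstract

Survey agencies usually convey sampling uncertainty through bootstrap weights. These weights should be nonnegative, and their variability should reproduce the design variance without rescaling. For general unequal probability sampling without replacement, existing methods allow negative weights, shrink the replicates, or match the variance only approximately. We determine when both requirements can be met. A multistage design with negatively correlated selections at each stage admits a design-unbiased bootstrap with nonnegative weights if and only if its inclusion probabilities satisfy $\pi_{kl}\ge\pi_k\pi_l/2$ for every pair of units. We also give a necessary and sufficient condition for reproducing the classical unbiased variance estimator in a given sample, and we find the optimal rescaling when the condition fails. The weights come from the *Pairwise Merging Bootstrap*, which is built on the compulsive gambler process. They are integers when each stage has fixed size or is Poisson. We prove a finite-sample normal approximation and deduce bootstrap consistency for convex M-estimators, including nonsmooth ones. For rejective sampling, the criterion holds whenever $\sum_k\pi_k(1-\pi_k)\ge4$.

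## 1 Introduction

Large surveys commonly select units in several stages, without replacement and with probabilities proportional to size. Analysts rarely see the full design. They receive replicate weights, recompute their estimate with each set, and use the spread of the results for inference. Mashreghi et al. (2016) review the many ways of producing such weights.

Three properties are desirable.

- The weights should be *nonnegative*. Otherwise a replicate distribution function need not be monotone, and a convex estimation criterion can lose its convexity.
- They should be *exact*: the bootstrap variance of every estimated total should be unbiased for its design variance.
- They should need *no rescaling*, so that replicates of a nonlinear statistic vary on the same scale as the statistic itself.

Antal and Tillé (2011) formulated the moment conditions that a direct bootstrap with these properties should satisfy, and met them for several basic designs. For fixed-size unequal probability sampling without replacement, their constructions meet the covariance conditions only approximately. The generalized bootstrap (Bertail and Combris, 1997; Beaumont and Patak, 2012) meets them exactly but can produce negative weights. To our knowledge, it has remained unknown which designs admit weights with all three properties.

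We settle this question for all multistage designs with negatively correlated selections within each stage. Such weights exist exactly when no pair of units is sampled less than half as often as it would be under independence. The necessity applies to every resampling scheme, and the sufficiency is constructive. We also show that the resulting bootstrap estimates sampling distributions as well as variances. An example shows that the criterion is not sufficient for arbitrary designs.

The basic random move is the fair game in the compulsive gambler process of Aldous et al. (2015), which also occurs in the pivotal method of Deville and Tillé (1998). Aldous et al. computed the second moments of their process. After a change of parameters, their formula gives the existence assertion of Theorem 1 below for matrices with zero row sums. Our contributions are the connection with resampling, the extension to all negatively correlated targets, the characterizations for multistage designs, and the distribution theory.

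## 2 Background and existing methods

### 2.1 Set-up and notations

Let $U$ be a population of size $N$. A sample $s$ has inclusion indicators $\delta_k$ and inclusion probabilities $\pi_k>0$ and $\pi_{kl}$, with $\pi_{kk}=\pi_k$.

A *bootstrap* assigns to each outcome of the design a random vector $g=(g_k)_{k\in s}$ with $g_k\ge0$ and $\mathbb E_*g_k=1$. Its law does not depend on the study variable. The subscript $*$ denotes conditioning on the outcome of the design. For $y\in\mathbb R^U$, put
$$
\hat T(y)=\sum_{k\in s}\frac{y_k}{\pi_k},\qquad T^*(y)=\sum_{k\in s}g_k\frac{y_k}{\pi_k}.
$$

The bootstrap is *unbiased at scale* $\gamma>0$ if $\mathbb E\operatorname{Var}_*T^*(y)=\gamma\operatorname{Var}\hat T(y)$ for every $y$. The case of main interest is $\gamma=1$. Comparing coefficients of the two quadratic forms shows that this property is equivalent to
$$
\mathbb E(\delta_k\delta_lg_kg_l)=\pi_{kl}+\gamma(\pi_{kl}-\pi_k\pi_l),\qquad k,l\in U. \tag{2.1}
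$$

A *multistage design* is described by a rooted tree with leaf set $U$. Each internal node $u$ selects a subset $s_u$ of its children using a fixed, possibly stratified, design. Different nodes select independently.

A node is *reached* if every node on the path down to it is selected by its parent. The sample consists of the reached leaves. Let $\pi_u$ be the probability of reaching $u$. For children $v,w$ of $u$, write $q_v=P(v\in s_u)$ and $q_{vw}=P(v,w\in s_u)$.

**Condition S1** (Negative correlation within stages). *Distinct siblings satisfy $0<q_{vw}\le q_vq_w$.*

Positivity of $q_{vw}$ is already necessary for (2.1). The upper bound is the Sen–Yates–Grundy condition. It holds for simple random and Poisson sampling, and for rejective, Sampford and Pareto sampling (Brändén and Jonasson, 2012). Units in the same cluster may still be positively correlated.

Let $\Delta^u$ be the covariance matrix of the selection indicators at $u$. By Lemma A.1, there is a vector $z>0$ with $\Delta^uz\ge0$ coordinatewise. For fixed-size and Poisson stages we take $z=\mathbf 1$. Put $a_{vw}=q_vq_w/q_{vw}-1$, and define a matrix indexed by $s_u$:
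$$
A^u_{vw}=-a_{vw}\quad(v\ne w),\qquad
A^u_{vv}=\sum_{w\in s_u\setminus\{v\}}a_{vw}\frac{z_w}{z_v}+\frac{(\Delta^uz)_v}{q_vz_v}. \tag{2.2}
$$
Then $A^uz\ge0$, so $A^u$ is positive semidefinite by Lemma A.1. For a fixed-size stage, it is the matrix of the Sen–Yates–Grundy estimator. For a Poisson stage, it is $\operatorname{diag}(1-q_v)$.

Let $X_v$ be the sum of $y_k/\pi_k$ over the sampled leaves at or below $v$. The classical multistage variance estimator (Särndal et al., 1992, Chapter 4) is
$$
\hat V(y)=\sum_{u\text{ reached}}\pi_u\sum_{v,w\in s_u}A^u_{vw}X_vX_w
=\sum_{k,l\in s}\hat\Sigma_{kl}\frac{y_ky_l}{\pi_k\pi_l}, \tag{2.3}
$$
where the second equality defines the symmetric matrix $\hat\Sigma$. Its unbiasedness is verified in Section A.3.

### 2.2 Existing methods in design-based resampling

The rescaling bootstrap (Rao and Wu, 1988; Rao et al., 1992) modifies resampled values or weights so as to recover a given variance estimator. Its version for general unequal probability designs resamples pairs of units and does not guarantee nonnegative weights. Preston (2009) and Beaumont and Émond (2022) combine resampling factors across stages, as we also do. For unequal probability stages without replacement, the latter authors' implementation relies on an approximate variance formula.

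Generalized replication (Fay, 1989) and the generalized bootstrap can reproduce any positive semidefinite matrix $\hat\Sigma$. Negative weights are removed by shrinking the factors towards one and inflating the resulting variance. This amounts to taking $\gamma<1$.

The direct methods of Antal and Tillé (2011, 2014) give integer weights at scale one. For general fixed-size unequal probability designs, they control the means and variances of the weights but not all their covariances. Pseudo-population methods and resampling of primary units have been justified asymptotically for particular classes of designs (Chauvet, 2015; Conti et al., 2020; Wang et al., 2022). They are not exactly unbiased in general.

The obstacle is that the second moment matrix of a nonnegative vector must be *completely positive*, that is, a sum of matrices $xx^\top$ with $x\ge0$. This is stronger than being positive semidefinite and entrywise nonnegative, and it is NP-hard to test (Dickinson and Gijben, 2014). Our results show that these two elementary requirements are enough for the matrices arising from (2.3).

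## 3 Proposed methods

### 3.1 Pairwise merging bootstrap

Let $\Sigma$ be an $n\times n$ positive semidefinite matrix with off-diagonal entries in $[-1,0]$. Algorithm 1 visits each pair of units once. With probability $-\Sigma_{ij}$, the two units play a fair game in which one takes their combined mass.

> **Algorithm 1: The Pairwise Merging Bootstrap (PMB)**
>
> **Input:** $\Sigma$, and a vector $z>0$ with $\Sigma z\ge0$.
>
> 1. Set $W=\mathbf 1$.
> 2. Visit the pairs $\{i,j\}$ in any fixed order. With probability $-\Sigma_{ij}$, do the following. If $\mu=z_iW_i+z_jW_j>0$, replace $(W_i,W_j)$ by $(\mu/z_i,0)$ with probability $z_iW_i/\mu$, and by $(0,\mu/z_j)$ otherwise.
> 3. Put $D_i=-\sum_{j\ne i}\Sigma_{ij}z_j/z_i$ and $\nu_i=(\Sigma_{ii}-D_i)/(1+D_i)$. Independently draw nonnegative integers $\eta_i$ with mean one and variance $\nu_i$.
>
> **Output:** $g_i=W_i\eta_i$, for $i=1,\dots,n$.

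The inequality $\Sigma z\ge0$ ensures that $\nu_i\ge0$. If $\nu_i=0$, take $\eta_i=1$. Otherwise put $m_i=1+\lceil\nu_i\rceil$ and take
$$
P(\eta_i=0)=\frac{\nu_i}{m_i},\qquad P(\eta_i=m_i)=\frac{\nu_i}{m_i(m_i-1)},\qquad P(\eta_i=1)=1-\frac{\nu_i}{m_i-1}.
$$
For a single-stage fixed-size design, Step 3 has no effect, and the output is a resample of exactly $n$ units.

### 3.2 Multistage pairwise merging bootstrap

Clustering can make off-diagonal entries of $\hat\Sigma$ positive. We handle this by multiplying independent factors along the tree. The covariance at each node is reduced to allow for the variability introduced above it.

Define $b_{\rm root}=0$ and $b_v=b_u+\pi_uA^u_{vv}$ for $v\in s_u$. We use one of two calibrations:
$$
c_u=\frac{\gamma\pi_u}{1+\gamma b_u}\quad\text{(sample calibration)},\qquad
c_u=\frac{\gamma\pi_u}{1+\gamma(1-\pi_u)}\quad\text{(design calibration)}.
$$
They coincide for single-stage designs.

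> **Algorithm 2: The Multistage Pairwise Merging Bootstrap (M-PMB)**
>
> **Input:** The reached nodes, the matrices $A^u$, and a calibration.
>
> 1. Discard nodes having no sampled leaf at or below them, and delete the corresponding rows and columns of each $A^u$.
> 2. Independently at each remaining internal node $u$, run Algorithm 1 with $\Sigma=c_uA^u$ and the corresponding entries of $z$. Call the output $(f_v)_v$.
>
> **Output:** For each $k\in s$, the product $g_k$ of the factors $f_v$ on the path to $k$.

The algorithm is well defined when $c_ua_{vw}\le1$ for all remaining siblings.

## 4 Theoretical properties

We first give the finite-sample characterizations and then study the bootstrap distribution. The proofs are in Sections A and B of the Supplement.

### 4.1 Exactness

**Theorem 1** (Prescribed negative covariances). *Let $\Sigma$ be a symmetric $n\times n$ matrix with nonpositive off-diagonal entries. A nonnegative random vector with mean $\mathbf 1$ and covariance $\Sigma$ exists if and only if $\Sigma$ is positive semidefinite and every $\Sigma_{ij}\ge-1$. In that case:*

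*(a) Algorithm 1 produces such a vector.*

*(b) If $\Sigma\mathbf 1\ge0$, the choice $z=\mathbf 1$ gives integer weights. If $\Sigma\mathbf 1=0$, these weights sum to $n$.*

*(c) Given $z$, a law with the same properties and at most $(n+1)(n+2)/2$ support points can be computed deterministically in polynomially many arithmetic operations. For even $n$, some matrices require at least $n^2/4$ points.*

Part (c) gives a finite list of replicates, with known coefficients, that has no Monte Carlo error for variances of totals.

**Theorem 2** (Exact reproduction of the variance estimator). *Assume Condition S1 and fix an outcome of the design. Nonnegative weights with mean one and $\operatorname{Var}_*T^*(y)=\gamma\hat V(y)$ for all $y$ exist if and only if*
$$
\gamma\hat\Sigma_{kl}\ge-1\qquad\text{for all }k,l\in s.
$$
*When this holds, M-PMB with sample calibration produces them.*

One might hope to do better by targeting some other unbiased variance estimator. The next theorem considers all of them at once.

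**Theorem 3** (Existence of an unbiased bootstrap). *Under Condition S1, a bootstrap that is unbiased at scale $\gamma$ exists if and only if*
$$
\gamma\Big(\frac{\pi_k\pi_l}{\pi_{kl}}-1\Big)\le1\qquad\text{for all distinct }k,l\in U. \tag{4.1}
$$
*When this holds, M-PMB with design calibration is such a bootstrap. In particular, an unbiased bootstrap without rescaling exists if and only if*
$$
\pi_{kl}\ge\tfrac12\pi_k\pi_l\qquad\text{for all distinct }k,l\in U. \tag{4.2}
$$

In both theorems the weights are integers if every stage has fixed size or is Poisson, by Theorem 1(b).

Theorem 3 also identifies the least rescaling that any method can achieve. Put
$$
\bar a=\max_{k\ne l}\Big(\frac{\pi_k\pi_l}{\pi_{kl}}-1\Big)_+ .
$$
If $\bar a>0$, the largest attainable scale is $1/\bar a$. If $\bar a=0$, every scale is attainable. The same constant determines how far the weights can be kept from zero, which matters for estimates in small domains.

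**Corollary 4.1** (Optimal lower bound on the weights). *Assume Condition S1 and let $0\le\ell<1$. A bootstrap that is unbiased at scale one and has all $g_k\ge\ell$ exists if and only if $\ell\le1-\sqrt{\bar a}$.*

### 4.2 Distributional validity

**Condition S2** (Bounded stage matrices). *For some $B\ge1$, the tree has depth at most $B$, and every input $(\Sigma,z)$ to Algorithm 1 satisfies $\Sigma_{ii}\le B$, and $z_j\le Bz_i$ whenever $\Sigma_{ij}\ne0$.*

This condition does not restrict the number of strata. It allows two sampled units per stratum, and sampling fractions need not vanish.

For a selected child $i$ of the root, let $\bar X_i(y)$ be the sum of $|y_k|/\pi_k$ over its sampled leaves.

**Theorem 4** (Conditional normal approximation). *Fix an outcome for which M-PMB is well defined and Condition S2 holds. If $\sigma_*^2=\operatorname{Var}_*T^*(y)>0$, then*
$$
\sup_t\Big|P_*\big(T^*(y)-\hat T(y)\le\sigma_*t\big)-\Phi(t)\Big|
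\le C_B\Big(\frac{\Lambda}{\sigma_*^4}\Big)^{1/5},\qquad \Lambda=\sum_i\bar X_i(y)^4,
$$
*where $C_B$ depends only on $B$. For a single-stage fixed-size design, $\Lambda$ may be replaced by $\gamma\sum_{i<j}a_{ij}(X_i-X_j)^4$.*

The bound holds for every order of visiting the pairs. The proof writes the bootstrap error as a martingale whose conditional variances involve the products $W_iW_j$. Products belonging to disjoint pairs are nonpositively correlated, even when evaluated at different steps. This makes the total conditional variance concentrate.

Now consider a sequence of populations and designs, with $\gamma=1$. Unit $k$ has a convex loss $\rho_k:\mathbb R^p\to\mathbb R$, where $p$ is fixed. Let $\theta_N$, $\hat\theta$ and $\theta^*$ minimize, respectively,
$$
\sum_{k\in U}\rho_k,\qquad\sum_{k\in s}\rho_k/\pi_k,\qquad\sum_{k\in s}g_k\rho_k/\pi_k.
$$
The last two are defined arbitrarily if no minimizer exists. Choose subgradients $\psi_k$ of $\rho_k$ at $\theta_N$ with $\sum_{k\in U}\psi_k=0$. For a rate $r=r_N$, define
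$$
R_k(h)=\frac{r^2}{N}\Big\{\rho_k\Big(\theta_N+\frac hr\Big)-\rho_k(\theta_N)-\frac{h^\top\psi_k}{r}\Big\},\qquad
Z=\frac rN\hat T(\psi),\qquad Z^*=\frac rNT^*(\psi).
$$

**Condition M1** (Local quadratic approximation). *There is a positive definite $J$ such that, for every $h$, $\sum_{k\in U}R_k(h)\to h^\top Jh/2$ and $\operatorname{Var}\hat T(R(h))\to0$.*

**Condition M2** (Normal inference for the score). *There is a positive definite $\Omega$ such that $Z\to\mathcal N_p(0,\Omega)$ in distribution and $\operatorname{Cov}_*Z^*\to\Omega$ in probability.*

**Condition M3** (No dominant primary unit). *$(r/N)^4\sum_i\bar X_i(\|\psi\|)^4\to0$ in probability.*

Under sample calibration, $\operatorname{Cov}_*Z^*$ is exactly the classical covariance estimator. Condition M2 is then the usual requirement for Wald inference on the score total.

**Theorem 5** (Consistency for convex M-estimators). *Suppose that M-PMB, with either calibration, is well defined for every outcome. Assume Conditions S1 and M1–M3, and suppose that Condition S2 holds for a fixed $B$ with probability tending to one. Then*
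$$
r(\hat\theta-\theta_N)\to\mathcal N_p(0,J^{-1}\Omega J^{-1})
$$
*in distribution. The conditional law of $r(\theta^*-\hat\theta)$ converges weakly, in probability, to the same limit.*

Nonnegativity keeps the bootstrap criterion convex. Exact unbiasedness transfers the bound on the remainder from the design to the bootstrap. No differentiability of the losses is needed.

For example, take quantile regression with bounded covariates under a single-stage design. Suppose the expected sample size is $n\to\infty$, $r=\sqrt n$, and $\pi_k\ge cn/N$ for a constant $c>0$. Then $0\le R_k(h)\le C\sqrt n/N$, and $R_k(h)=0$ unless the population residual is at most $C/\sqrt n$ in absolute value. Condition S1 gives
$$
\operatorname{Var}\hat T(R(h))\le\sum_k R_k(h)^2/\pi_k .
$$
The variance requirement in Condition M1 therefore holds when the proportion of such residuals tends to zero.

## 5 Applications to sampling designs

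Throughout this section, $\gamma=1$. Since $c_u\le1$, both calibrations are well defined for every outcome if all $a_{vw}\le1$. This covers Poisson stages. It also covers stratified simple random sampling with at least two units per stratum, because within a stratum $a_{vw}=(1-n_h/N_h)/(n_h-1)$.

### 5.1 Rejective sampling

Rejective sampling gives a set $s$ of size $n$ probability proportional to $\prod_{k\in s}\omega_k$, where $\omega_k>0$. Hájek (1964) approximated its joint inclusion probabilities as $d=\sum_k\pi_k(1-\pi_k)$ tends to infinity. The following explicit bound is proved in Section C.

**Proposition 5.1.** *For rejective sampling with $d>2$ and distinct $k,l$,*
$$
0\le\frac{\pi_k\pi_l}{\pi_{kl}}-1\le\frac2{d-2}.
$$

Thus, whenever $d\ge4$, PMB reproduces the Sen–Yates–Grundy estimator in every sample by a resample of size $n$. Condition S2 holds with $B=2n/(d-2)$.

### 5.2 Two units per stratum

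For the two-unit design of Durbin (1967), put $o_k=\pi_k/(1-\pi_k)$ and $\bar o=\frac12\sum_k\pi_ko_k$. Its joint inclusion probabilities are
$$
\pi_{kl}=\pi_k\pi_l\,\frac{2+o_k+o_l}{2(2+\bar o)}.
$$
Condition S1 follows from $o_k=\pi_k+\pi_ko_k$. Criterion (4.2) becomes $o_k+o_l\ge\bar o$ for all pairs. It fails for $\pi=(0.1,0.1,0.6,0.6,0.6)$, so this design has no unbiased bootstrap at scale one. In the two-unit setting, Durbin already used $\pi_k\pi_l/\pi_{kl}-1$ as a probability in a randomized variance estimator.

### 5.3 Two-phase sampling

Suppose both phases have fixed size and satisfy Condition S1. The second design may depend on the whole first-phase sample. Use superscripts for the phases, and put $x_k=y_k/(\pi_k^{(1)}\pi_k^{(2)})$. An unbiased variance estimator for the sum of $x_k$ over the final sample is
$$
\sum_{k<l}\bigg\{\frac{a^{(1)}_{kl}}{\pi^{(2)}_{kl}}\big(\pi^{(2)}_kx_k-\pi^{(2)}_lx_l\big)^2+a^{(2)}_{kl}(x_k-x_l)^2\bigg\}.
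$$
Its matrix is positive semidefinite, with off-diagonal entries $1-(1+a^{(1)}_{kl})(1+a^{(2)}_{kl})$. Its row sums can be negative, so a nonconstant $z$ may be needed. By Theorem 1, nonnegative weights reproduce this estimator if and only if
$$
(1+a^{(1)}_{kl})(1+a^{(2)}_{kl})\le2\quad\text{for all sampled pairs}.
$$

### 5.4 A design outside the class

**Proposition 5.2.** *There is a fixed-size, equal probability design that satisfies (4.2) strictly but admits no unbiased bootstrap at scale one.*

A structural hypothesis is therefore needed in Theorem 3. The example is given in Section C.

## 6 Discussion

For multistage designs with negatively correlated stages, a comparison of first- and second-order inclusion probabilities decides whether exact nonnegative bootstrap weights exist. The agency needs joint inclusion probabilities to generate the weights, but the analyst does not. If only an approximate variance formula is available, Theorem 1 still applies whenever its off-diagonal coefficients are nonpositive.

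Systematic and balanced designs generally violate Condition S1 and are not covered. We do not claim that the exponent in Theorem 4 is sharp, or that the resulting intervals are second-order accurate. Second-order accuracy would require control of the third moments of the weights.

---

# Supplementary Materials

Section A proves the exactness results, and Section B proves the distributional results. Section C treats the two propositions on particular designs. Section D states the auxiliary results that we use.

## A Exactness results

### A.1 Preliminaries

**Lemma A.1.** *A symmetric matrix $\Sigma$ with nonpositive off-diagonal entries is positive semidefinite if and only if $\Sigma z\ge0$ for some $z>0$. This inequality is preserved when $\Sigma$ and $z$ are restricted to a subset of the indices.*

*Proof.* Suppose $\Sigma$ is positive semidefinite. Apply the Perron–Frobenius theorem to each irreducible block of $cI-\Sigma$, with $c$ large. It gives a strictly positive eigenvector of that block of $\Sigma$, whose eigenvalue is nonnegative. Concatenating these vectors gives $z$.

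The converse follows from the identity
$$
x^\top\Sigma x=\sum_{i<j}(-\Sigma_{ij})z_iz_j\Big(\frac{x_i}{z_i}-\frac{x_j}{z_j}\Big)^2+\sum_i\frac{(\Sigma z)_i}{z_i}x_i^2.
$$
Restriction only removes nonpositive terms from $(\Sigma z)_i$. ∎

For a run of Algorithm 1, index the steps by pairs $e=\{i,j\}$ and write $p_e=-\Sigma_{ij}$. Let $\mathcal F_e$ be the history before step $e$.

**Lemma A.2.** *Let $W$ and $W'$ be the vectors before and after step $e=\{i,j\}$. For integers $\alpha,\beta\ge1$,*
$$
\mathbb E\{(W_i')^\alpha\mid\mathcal F_e\}=W_i^\alpha+p_eW_i\Big\{\Big(W_i+\frac{z_j}{z_i}W_j\Big)^{\alpha-1}-W_i^{\alpha-1}\Big\}, \tag{A.1}
$$
$$
\mathbb E\{(W_i')^\alpha(W_j')^\beta\mid\mathcal F_e\}=(1-p_e)W_i^\alpha W_j^\beta. \tag{A.2}
$$

*Proof.* If $\mu=0$, all terms vanish. Otherwise, given that the game is played, the mean of $(W_i')^\alpha$ is $(z_iW_i/\mu)(\mu/z_i)^\alpha$. This gives (A.1). After a game, one of the two coordinates is zero, which gives (A.2). ∎

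### A.2 Proof of Theorem 1

A covariance matrix is positive semidefinite, and $1+\Sigma_{ij}=\mathbb Eg_ig_j\ge0$. This proves necessity. For sufficiency, choose $z$ by Lemma A.1.

*(a)* By (A.1) with $\alpha=1$, each coordinate of $W$ is a martingale. A step other than $\{i,j\}$ changes at most one factor of $W_iW_j$, so it preserves the conditional mean of this product. Step $\{i,j\}$ multiplies that mean by $1+\Sigma_{ij}$, by (A.2). At the end of Step 2, therefore,
$$
\mathbb EW_i=1,\qquad\operatorname{Cov}(W_i,W_j)=\Sigma_{ij}\quad(i\ne j).
$$
This is the discrete-time, weighted form of the moment identity of Aldous et al. (2015).

The sum $\sum_jz_jW_j$ is constant, so its covariance with $W_i$ is zero. Hence $\operatorname{Var}W_i=D_i$. Step 3 preserves means and mixed second moments, and gives
$$
\mathbb Eg_i^2=(1+D_i)(1+\nu_i)=1+\Sigma_{ii}.
$$

*(b)* With $z=\mathbf 1$, Step 2 preserves integrality and the total. The variables $\eta_i$ are integers, and they all equal one if $\Sigma\mathbf 1=0$.

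*(c)* Regard each multiplication by $\eta_i$ as a separate step. By Lemma A.2 and the argument in (a), the moments of degree at most two after a step are linear functions of those before it.

Starting from the point mass at $\mathbf 1$, propagate a finitely supported law through the steps. Each step at most triples the number of support points. If there are more than $(n+1)(n+2)/2$ points, their vectors of monomials of degree at most two are linearly dependent. Find a dependence by Gaussian elimination, and move the probabilities along it until one becomes zero. This preserves the total probability and the required moments. Repeating this reduction after each step gives the asserted algorithm. Every retained point is a possible output of Algorithm 1, so the properties in (b) are preserved.

For the lower bound, let $n=2m$ and take two diagonal blocks equal to $mI-\mathbf 1\mathbf 1^\top$. Distinct indices in the same block have $\mathbb Eg_ig_j=0$. Each support point therefore has at most one positive coordinate in each block. All $m^2$ pairs from different blocks have $\mathbb Eg_ig_j=1$, so at least $m^2$ points are needed. ∎

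### A.3 Proofs of Theorems 2 and 3 and Corollary 4.1

For distinct leaves $k,l$, let $u$ be their last common ancestor. Let $v,w$ be the children of $u$ leading to them. Independence of the stages and (2.3) give
$$
\frac{\pi_k\pi_l}{\pi_{kl}}=\pi_u(1+a_{vw}),\qquad
\hat\Sigma_{kl}=b_u-\pi_ua_{vw},\qquad\hat\Sigma_{kk}=b_k. \tag{A.3}
$$
Since $q_{vw}a_{vw}=-\Delta^u_{vw}$, definition (2.2) yields $\mathbb E\{1(v\in s_u)A^u_{vv}\}=\Delta^u_{vv}$. Thus
$$
\mathbb E(A^u_{vv}\mid v\in s_u)=1-q_v. \tag{A.4}
$$

The event $\{k,l\in s\}$ is an intersection of events concerning separate nodes. The selections at different nodes remain independent conditionally on it.

Because $\pi_u(1-q_v)=\pi_u-\pi_v$, applying (A.4) along the path to $u$ gives a telescoping sum:
$$
\mathbb E(b_u\mid k,l\in s)=1-\pi_u.
$$
Likewise $\mathbb E(b_k\mid k\in s)=1-\pi_k$. By (A.3),
$$
\mathbb E(\hat\Sigma_{kl}\mid k,l\in s)=1-\frac{\pi_k\pi_l}{\pi_{kl}}\qquad\text{for all }k,l.
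$$
This verifies that $\hat V$ is unbiased.

For a remaining node $u$, let $G_u$ be the product of the bootstrap factors on its path, with $G_{\rm root}=1$. When Algorithm 2 is well defined, Theorem 1 and independence give
$$
\mathbb E_*G_v=1,\qquad
\mathbb E_*G_v^2=(1+c_uA^u_{vv})\,\mathbb E_*G_u^2,\qquad
\mathbb E_*g_kg_l=(1-c_ua_{vw})\,\mathbb E_*G_u^2. \tag{A.5}
$$

**Proof of Theorem 2.** The required identity means that $\mathbb E_*g_kg_l=1+\gamma\hat\Sigma_{kl}$. Necessity follows from nonnegativity.

Conversely, take remaining siblings $v,w$ and sampled leaves $k,l$ at or below them. By (A.3), the inequality $\gamma\hat\Sigma_{kl}\ge-1$ is exactly $c_ua_{vw}\le1$ under sample calibration. The algorithm is therefore well defined.

Induction down the tree, using (A.5), gives $\mathbb E_*G_u^2=1+\gamma b_u$. At a leaf, this is the required diagonal identity. For distinct leaves,
$$
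\mathbb E_*g_kg_l=1+\gamma b_u-\gamma\pi_ua_{vw}=1+\gamma\hat\Sigma_{kl}.\qquad∎
$$

**Proof of Theorem 3.** The left side of (2.1) is nonnegative, so (4.1) is necessary.

Conversely, by (A.3), condition (4.1) says that $\gamma\pi_ua_{vw}\le1+\gamma(1-\pi_u)$ for all siblings. Hence design calibration is well defined for every outcome. Its constants are nonrandom, and (A.4) gives
$$
\mathbb E(1+c_uA^u_{vv}\mid v\in s_u)=\frac{1+\gamma(1-\pi_v)}{1+\gamma(1-\pi_u)}.
$$
Take expectations in (A.5) conditionally on $k,l\in s$. The factors along the path are conditionally independent, and their expectations telescope. For distinct leaves we obtain
$$
\mathbb E(g_kg_l\mid k,l\in s)=\{1+\gamma(1-\pi_u)\}(1-c_ua_{vw})
=1+\gamma\Big(1-\frac{\pi_k\pi_l}{\pi_{kl}}\Big).
$$
The same calculation gives $\mathbb E(g_k^2\mid k\in s)=1+\gamma(1-\pi_k)$. Together these are (2.1). ∎

**Proof of Corollary 4.1.** Under the map $g\mapsto(g-\ell\mathbf 1)/(1-\ell)$, unbiased bootstraps at scale one with $g\ge\ell\mathbf 1$ correspond bijectively to unbiased bootstraps at scale $(1-\ell)^{-2}$. Apply Theorem 3. ∎

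## B Distributional results

### B.1 Preliminaries

Consider a run of Algorithm 1 satisfying Condition S2. In Sections B.1 and B.2, expectations concern only the bootstrap, and $C$ denotes a constant depending only on $B$. For each $i$,
$$
\sum_{e\ni i}p_e\le BD_i\le B\Sigma_{ii}\le B^2. \tag{B.1}
$$

**Lemma B.1.** *At every step, a product of distinct coordinates of $W$ has expectation at most one. Every monomial of degree at most four has expectation at most $C$.*

*Proof.* For a monomial $\prod_{i\in I}W_i^{\alpha_i}$ with all $\alpha_i\ge1$, call $\sum_{i\in I}(\alpha_i-1)$ its *excess*. Let $M_t$ be the largest expectation of a monomial of excess $t$, over all steps.

A step with neither endpoint in $I$ leaves the monomial unchanged. A step with both endpoints in $I$ cannot increase its mean, by (A.2).

Suppose that $e=\{i,j\}$ has only the endpoint $i$ in $I$. If $\alpha_i=1$, the mean is unchanged. This already gives $M_0\le1$. In general, expanding (A.1) produces additional monomials in which $W_i^{\alpha_i}$ is replaced by $W_i^{\alpha_i-\beta}W_j^\beta$, with $1\le\beta\le\alpha_i-1$. Each has excess $t-1$. Their coefficients sum to at most
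$$
p_e\{(1+B)^{\alpha_i-1}-1\}.
$$
Sum over the steps and use (B.1). Since $\sum_{i\in I}\{(1+B)^{\alpha_i-1}-1\}\le(1+B)^t-1$, we obtain
$$
M_t\le1+B^2\{(1+B)^t-1\}M_{t-1}.
$$
A monomial of degree at most four has excess at most three, so the result follows. ∎

For $e=\{i,j\}$, let $P_e$ be the value of $W_iW_j$ just before step $e$.

**Lemma B.2.** *For nonrandom numbers $\beta_e\ge0$,*
$$
\operatorname{Var}\Big(\sum_ep_e\beta_eP_e\Big)\le C\sum_ep_e\beta_e^2.
$$

*Proof.* The product belonging to a pair is a martingale until that pair is visited. Hence $\mathbb EP_e=1$. If $e=\{i,j\}$ precedes or equals $e'=\{k,l\}$, the same fact gives
$$
\mathbb E(P_eP_{e'})=\mathbb E(W_iW_jW_kW_l),
$$
where all four coordinates are evaluated just before step $e$.

By Lemma B.1, $\operatorname{Cov}(P_e,P_{e'})\le0$ when the pairs are disjoint. Otherwise the covariance is at most $C$. The variance is therefore at most
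$$
C\sum_{e\cap e'\ne\emptyset}p_ep_{e'}\beta_e\beta_{e'}
\le C\sum_ep_e\beta_e^2\sum_{e':\,e'\cap e\ne\emptyset}p_{e'}.
$$
The inner sum is at most $2B^2$, by (B.1). ∎

### B.2 Proof of Theorem 4

Let $W$, $\eta$, $z$ and $p_e$ refer to the run of Algorithm 1 at the root. Write
$$
T^*(y)=\sum_iW_i(X_i+\xi_i),
$$
where $X_i+\xi_i$ incorporates $\eta_i$ and all factors drawn below $i$. The variables $\xi_i$ are centered, mutually independent, and independent of Step 2 at the root. For $e=\{i,j\}$, define
$$
\lambda_e=z_iz_j\Big(\frac{X_i}{z_i}-\frac{X_j}{z_j}\Big)^2,\qquad
\tau_i^2=\mathbb E\xi_i^2,\qquad
\Lambda_0=\sum_ep_e\lambda_e^2+\sum_i\mathbb E\xi_i^4.
$$

*Step 1: Martingale representation.* Reveal the pair steps in order, and then reveal the $\xi_i$ one at a time. This expresses $T^*(y)-\hat T(y)$ as a sum of martingale differences. They are the changes $\zeta_e$ in $\sum_iX_iW_i$, followed by the terms $W_i\xi_i$, with $W$ at its final value.

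Put $\mu_i=z_iW_i$ just before step $e$. If the game is played, $\mu_i$ changes by $\mu_j$ or $-\mu_i$, with probabilities proportional to $\mu_i$ and $\mu_j$. This change has second moment $\mu_i\mu_j$ and fourth moment at most $\mu_i\mu_j(\mu_i^2+\mu_j^2)$. Consequently,
$$
\mathbb E(\zeta_e^2\mid\mathcal F_e)=p_e\lambda_eP_e,\qquad
\mathbb E(\zeta_e^4\mid\mathcal F_e)\le Bp_e\lambda_e^2W_iW_j(W_i^2+W_j^2).
$$
By Lemma B.1, the fourth moments of all the martingale differences sum to at most $C\Lambda_0$.

*Step 2: Concentration of the conditional variance.* The sum of the conditional variances is
$$
Q=\sum_ep_e\lambda_eP_e+F(W),\qquad F(W)=\sum_i\tau_i^2W_i^2.
$$
Lemma B.2 bounds the variance of the first term by $C\Lambda_0$.

By (A.1) with $\alpha=2$, the conditional mean change in $F$ at step $e$ is $p_e\varphi_eP_e$, where
$$
\varphi_e=\tau_i^2z_j/z_i+\tau_j^2z_i/z_j.
$$
Thus
$$
F(W)=F(\mathbf 1)+\sum_ep_e\varphi_eP_e+L,
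$$
where $L$ is the final value of a martingale started at zero. Lemma B.2 and (B.1) bound the variance of the middle term by $C\sum_i\tau_i^4$.

The change in $F$ at step $e$ is zero unless the game is played. If it is played, the absolute change is at most $C(\tau_i^2+\tau_j^2)(W_i+W_j)^2$, with $W$ evaluated before the step. Orthogonality of martingale differences and Lemma B.1 give
$$
\operatorname{Var}L\le C\sum_{e=\{i,j\}}p_e(\tau_i^4+\tau_j^4)\le C\sum_i\tau_i^4.
$$
Since $\tau_i^4\le\mathbb E\xi_i^4$, it follows that $\operatorname{Var}Q\le C\Lambda_0$. Lemma D.1 now gives the asserted normal approximation with $\Lambda_0$ in place of $\Lambda$.

*Step 3: Bounding $\Lambda_0$.* If $p_e>0$, then $\lambda_e\le2B(X_i^2+X_j^2)$. By (B.1),
$$
\sum_ep_e\lambda_e^2\le C\sum_iX_i^4\le C\Lambda.
$$
Every variable $\eta$ is at most $B+2$. By Lemma B.1, every factor $f_v$ therefore has fourth moment at most $C$. A path contains at most $B$ independent factors, so Minkowski's inequality gives $\mathbb E\xi_i^4\le C\bar X_i(y)^4$. Hence $\Lambda_0\le C\Lambda$.

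For a single-stage fixed-size design, $z=\mathbf 1$ and all $\xi_i=0$. In that case $\Lambda_0=\gamma\sum_{i<j}a_{ij}(X_i-X_j)^4$. ∎

### B.3 Proof of Theorem 5

The vectors $r(\hat\theta-\theta_N)$ and $r(\theta^*-\theta_N)$ minimize, respectively,
$$
h\mapsto h^\top Z+\hat T(R(h)),\qquad h\mapsto h^\top Z^*+T^*(R(h)).
$$
Both functions are convex, because all weights are nonnegative.

Condition M1 gives $\hat T(R(h))=h^\top Jh/2+o_P(1)$ for each $h$. Both calibrations are unbiased, by Section A.3. Therefore
$$
\mathbb E\{T^*(R(h))-\hat T(R(h))\}^2=\operatorname{Var}\hat T(R(h))\to0.
$$
The same expansion thus holds for $T^*(R(h))$ under the joint law of the sample and the bootstrap.

Condition M2 and the conditional Chebyshev inequality show that $Z$ and $Z^*$ are bounded in probability. Applying Lemma D.2 to both criteria gives
$$
r(\hat\theta-\theta_N)=-J^{-1}Z+o_P(1),\qquad
r(\theta^*-\hat\theta)=-J^{-1}(Z^*-Z)+o_P(1). \tag{B.2}
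$$
The first assertion follows.

For a fixed $x\ne0$, apply Theorem 4 with $y_k=(r/N)x^\top\psi_k$. In probability, Condition M2 gives $\sigma_*^2\to x^\top\Omega x>0$, and Condition M3 gives $\Lambda\to0$. The conditional law of $x^\top(Z^*-Z)$ therefore converges in probability to $\mathcal N(0,x^\top\Omega x)$.

Every subsequence has a further subsequence along which this convergence holds almost surely for all rational $x$, and along which $\operatorname{Cov}_*Z^*$ converges almost surely. Along it, the conditional laws of $Z^*-Z$ are tight, and their only possible limit is $\mathcal N_p(0,\Omega)$.

Finally, Markov's inequality shows that, for each $\epsilon>0$, the conditional probability that the second remainder in (B.2) exceeds $\epsilon$ in norm tends to zero in probability. This proves the second assertion. ∎

## C Verification under sampling designs

### C.1 Proof of Proposition 5.1

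*Step 1: An identity.* Let $S,S'$ be independent rejective samples of size $m$ from any finite set, and put $K=|S\setminus S'|$. Let $e_j$ be the elementary symmetric polynomials in the weights, taken to be zero outside their natural range.

Consider a monomial with $m-t$ squared variables and $2t$ variables of degree one. Its coefficient in $e_m^2$ is $\binom{2t}{t}$. Its coefficient in $e_{m-1}e_{m+1}$ is $\binom{2t}{t-1}=\binom{2t}{t}\,t/(t+1)$. Hence
$$
\frac{e_{m-1}e_{m+1}}{e_m^2}=\mathbb E\frac K{K+1}. \tag{C.1}
$$

For a rejective design of size $1\le n\le N-1$, put $P_{\alpha\beta}=P(\delta_k=\alpha,\delta_l=\beta)$. Let $\varrho$ be the ratio (C.1) on $U\setminus\{k,l\}$ with $m=n-1$. Then
$$
P_{11}P_{00}=\varrho P_{10}P_{01},\qquad
\pi_k\pi_l-\pi_{kl}=P_{10}P_{01}-P_{11}P_{00}. \tag{C.2}
$$
Since $\varrho\le1$, every rejective design has nonpositively correlated indicators. The empty and full samples are trivial cases.

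*Step 2: Moments of $K$.* For the design in (C.1), let $q$ be the vector of inclusion probabilities and $\Delta$ the covariance matrix. Put $v_j=q_j(1-q_j)$ and $d'=\sum_jv_j$. Since $m-K$ is the inner product of two independent indicator vectors,
$$
\mathbb EK=d',\qquad\operatorname{Var}K=\operatorname{tr}(\Delta^2)+2q^\top\Delta q.
$$
The matrix $\Delta$ has zero row sums and nonpositive off-diagonal entries. Therefore $\operatorname{tr}(\Delta^2)\le2\sum_jv_j^2$, and
$$
q^\top\Delta q=\sum_{i<j}|\Delta_{ij}|(q_i-q_j)^2
\le2\sum_jv_j\big(q_j-\tfrac12\big)^2=\frac{d'}2-2\sum_jv_j^2.
$$
It follows that $\operatorname{Var}K\le d'$. If $d'>0$, the Cauchy–Schwarz inequality gives
$$
\mathbb E\frac K{K+1}\ge\frac{(\mathbb EK)^2}{\mathbb E\{K(K+1)\}}\ge\frac{d'}{d'+2}. \tag{C.3}
$$

*Step 3: Conditioning.* The design defining $\varrho$ is obtained from the original one by conditioning first on $\delta_k=1$ and then on $\delta_l=0$. Each operation leaves a rejective design on the other units.

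Suppose the conditioned unit currently has inclusion probability $x$. By negative correlation, all other inclusion probabilities move in the same direction. Their total absolute change is $1-x$ when we condition on inclusion, and $x$ when we condition on exclusion.

The function $x(1-x)$ is 1-Lipschitz on $[0,1]$. Each operation therefore reduces the sum of the indicator variances by at most
$$
x(1-x)+\max(x,1-x)\le1.
$$
Thus $d'\ge d-2>0$. By (C.2) and (C.3), $P_{11}>0$ and
$$
\frac{\pi_k\pi_l}{\pi_{kl}}-1=P_{00}\Big(\frac1\varrho-1\Big)\le\frac2{d'}\le\frac2{d-2}.\qquad∎
$$

### C.2 Proof of Proposition 5.2

Arrange five groups of ten units in a cycle. Draw a vector $x$ of group sample sizes as follows. With probability $1/3$, take $x=(4,4,4,4,4)$. With probability $2/3$, take a uniformly chosen cyclic shift of $(5,10,5,0,0)$. Then draw independent simple random samples of these sizes.

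The total sample size is 20, and every $\pi_k=2/5$. The joint inclusion probability is $32/135$ within a group, $14/75$ for adjacent groups, and $13/150$ for nonadjacent groups. All three exceed $\pi_k\pi_l/2=2/25$.

Consider the Horn form
$$
H(x)=\Big(\sum_{i=1}^5x_i\Big)^2-4\sum_{i=1}^5x_ix_{i+1},\qquad x_6=x_1.
$$
By Lemma D.3, it is nonnegative on nonnegative vectors. It vanishes on the shifts of $(5,10,5,0,0)$, and it equals 80 at $\mathbb Ex=(4,4,4,4,4)$. Hence $\mathbb EH(x)=80/3$.

Suppose an unbiased bootstrap at scale one existed. Let $x_i^*\ge0$ be the sum of $\delta_kg_k$ over group $i$. Summing (2.1) over groups gives
$$
\mathbb E(x^*x^{*\top})=2\,\mathbb E(xx^\top)-(\mathbb Ex)(\mathbb Ex)^\top.
$$
Then $\mathbb EH(x^*)=160/3-80<0$, a contradiction. ∎

## D Auxiliary results

**Lemma D.1** (Heyde and Brown, 1970). *Let $(\zeta_j,\mathcal G_j)$ be a finite martingale difference sequence with finite fourth moments. Put $Q=\sum_j\mathbb E(\zeta_j^2\mid\mathcal G_{j-1})$ and suppose $\sigma^2=\mathbb EQ>0$. For an absolute constant $C$,*
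$$
\sup_t\Big|P\Big(\sum_j\zeta_j\le\sigma t\Big)-\Phi(t)\Big|
\le C\bigg(\frac{\sum_j\mathbb E\zeta_j^4+\operatorname{Var}Q}{\sigma^4}\bigg)^{1/5}.
$$

**Lemma D.2** (Hjort and Pollard, 1993). *Let $F_n$ be random convex functions on $\mathbb R^p$. Suppose that, for each $h$,*
$$
F_n(h)=h^\top Jh/2+h^\top Z_n+o_P(1),
$$
*where $J$ is positive definite and $Z_n=O_P(1)$. Then minimizers exist with probability tending to one, and any measurable choice equals $-J^{-1}Z_n+o_P(1)$.*

**Lemma D.3** (Motzkin and Straus, 1965). *For a triangle-free graph with edge set $E$ and nonnegative vertex weights $x_i$,*
$$
\sum_{\{i,j\}\in E}x_ix_j\le\frac14\Big(\sum_ix_i\Big)^2.
$$
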